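\documentclass[12pt,a4paper,oneside,reqno]{amsart}

\usepackage[margin=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\textup{T}}
\newcommand{\D}{\textup{D}}
\newcommand{\Ddist}{\mathcal{D}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\XNH}{X_\textup{NH}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\diam}{diam}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}

\title[An elementary proof that friction realizes nonholonomic dynamics]%
{An elementary proof that friction\\ realizes nonholonomic dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}


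\begin{document}

\begin{abstract}
A theorem of Eldering says that a mechanical system with strong viscous
friction has an attracting invariant manifold close to the constraint
distribution, and that its motions follow pseudo solutions of the
nonholonomic system on unbounded time intervals. The original proof
relies on the persistence, the smoothness and the stable fibration of
normally hyperbolic invariant manifolds.

We prove the whole theorem, including smooth dependence on the friction
parameter, from calculus and basic facts on differential equations. Over
a long stretch of fast time the flow is close, with any prescribed number
of derivatives, to the orthogonal projection onto the constraint. For a
map close to a projection, one inequality gives the existence, invariance
and attractivity of the manifold. The pseudo solutions are given by an
explicit formula.

MSC2020 numbers: 37J60, 70F40, 37D10, 34E15

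Keywords: nonholonomic dynamics, friction, constraint realization,
slow manifold, graph transform
\end{abstract}

\maketitle

\section{Introduction}

A skate does not move sideways because friction resists such motion very
strongly. One therefore expects the Lagrange--d'Alembert equations to
describe systems with a large friction coefficient $1/\eps$.
Eldering~\cite[Sec.~6]{Eld16} made this precise on infinite time
intervals. His theorem has two parts. First, solutions are attracted
exponentially to an invariant manifold $\Ddist_\eps$, which is a smooth
deformation of the constraint distribution $\Ddist$. Secondly, they remain
close to curves in $\Ddist$ that solve the nonholonomic equations up to an
error $\mathcal{O}(\eps)$. We give a short, self-contained proof of both
parts, see Theorem~\ref{thm:main}.

\subsection{Friction as a projection}

Freeze the configuration and let only the friction act. The velocity then
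relaxes to its orthogonal projection on $\Ddist$, and this convergence
survives differentiation with respect to the initial data. If we first let
the friction act for a long time, and then switch on the remaining forces
weakly enough, the resulting map is still as close to the projection as we
please.

Now a projection is the easiest case for invariant manifold theory: it is
the identity along $\Ddist$ and it annihilates the transverse directions.
For a nearby map there are no rates of contraction and expansion to be
weighed against each other. Each quantity that we need to bound is a small
map composed with bounded ones, so the chain rule handles derivatives of
all orders at once.

\subsection{A brief overview of earlier work}

The problem goes back to Carath\'eodory~\cite{Car33}, who reached a
negative conclusion for the Chaplygin sleigh. This was corrected by
Fufaev~\cite{Fuf64}. Brendelev~\cite{Bre81} and Karapetian~\cite{Kar81}
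proved convergence for general systems on bounded time intervals, by means
of Tikhonov's theorem. Eldering obtained his result from the theory of
normal hyperbolicity~\cite{Fen71,Fen79,HPS77}, which supplies
$\Ddist_\eps$, its smooth dependence on $\eps$, and the stable fibration
from which he constructs the pseudo solutions. Gzenda and
Chhabra~\cite{GC24} later developed the expansion of $\Ddist_\eps$ in
terms of affine connections, taking its existence from the same theory.
Other treatments of the underlying invariant manifold theorems are those of
Nipp and Stoffer~\cite{NS13}, who start from maps, and the
Lyapunov--Perron proofs of Sakamoto~\cite{Sak90} and of Doorakkers,
Avitabile and van den Berg~\cite{DAB25}.

Several of our ingredients are classical. Iterating graphs is Hadamard's
method~\cite{Had01}. Passing to a time-$T$ map with $T$ large, and treating
$\eps$ as an extra variable, are found in Fenichel's
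work~\cite{Fen71,Fen79}. Deducing smoothness from uniform convergence
together with bounds on one more derivative is a device used by
Lanford~\cite{Lan73} and Henry~\cite{Hen81}. The energy cutoff and the
description of $\Ddist_\eps$ as a section of the orthogonal projection
follow~\cite{Eld16}.

\subsection{Outline and contributions}

Section~\ref{sec:setting} sets up the two dynamical systems, and
Section~\ref{sec:sleigh} illustrates the idea with the Chaplygin sleigh.
The theorem is stated and proved in Section~\ref{sec:general}.
Section~\ref{sec:beyond} treats the reduced dynamics and the dependence on
the cutoff, and Appendix~\ref{sec:calculus} verifies three routine facts
about $C^k$ norms.

The theorem is Eldering's, and our contribution is the proof. By reducing
the first part to a map near a projection, we replace the general
persistence theory by Lemma~\ref{lem:retraction}. Its proof involves no
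spectral gap conditions, cone fields or weighted function spaces, and no
separate fixed point problems for the derivatives. For the second part we
dispense with the stable fibration and use the orthogonal projection of the
solution itself, adjusted during the initial transient.

\section{Nonholonomic dynamics and friction}
\label{sec:setting}

Let $Q$ be a compact manifold with a Riemannian metric $\kappa$ and a
potential $V$. The Lagrangian and the energy are
\begin{equation*}
  L(q,v) = \tfrac12\kappa_q(v,v) - V(q), \qquad
  E(q,v) = \tfrac12\kappa_q(v,v) + V(q).
\end{equation*}
A linear friction force is a map $F(q,v) = -\nu_q^\flat(v)$, where the
$\nu_q$ are symmetric positive semi-definite bilinear forms. We assume that
their kernels form a regular (constant rank) distribution
$\Ddist \subset \T Q$, and write $\pr\colon \T Q \to \Ddist$ for the
$\kappa$-orthogonal projection. The operator
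$A_q = \kappa_q^\sharp\,\nu_q^\flat$ is self-adjoint, zero on $\Ddist_q$
and positive definite on $\Ddist_q^\perp$.

Let $X$ be the Euler--Lagrange vector field of $L$, and let $Z$ be the
vertical vector field $\dot q = 0$, $\dot v = -A_q v$. The system with
friction force $F/\eps$ is
\begin{equation}\label{eq:Xeps}
  X_\eps = X + \frac1\eps Z, \qquad\text{where}\quad
  X E = 0, \quad Z E = -\nu(v,v) \le 0.
\end{equation}
By d'Alembert's principle, the nonholonomic vector field $\XNH$ is tangent
to $\Ddist$ and differs from $X|_\Ddist$ by a vertical vector in the
direction of $\Ddist^\perp$, the acceleration due to the reaction force. It
conserves $E$, so its flow $\Psi^t$ is complete.

The tangent map $\T\pr$ annihilates all vertical vectors in the direction
of $\Ddist^\perp$, in particular $Z$, and it is the identity on $\T\Ddist$.
Hence the map $W = \T\pr \circ X \colon \T Q \to \T\Ddist$, which does not
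depend on $\eps$, describes both systems\footnote{%
  Describing nonholonomic dynamics by orthogonal projection is standard,
  see e.g.~\cite{Lew98}, or~\cite{LLLM23} for the Hamiltonian side.%
}:
\begin{equation}\label{eq:W}
  \T\pr \circ X_\eps = W, \qquad \XNH = W|_\Ddist.
\end{equation}

\section{An example: the Chaplygin sleigh}
\label{sec:sleigh}

This section only serves as motivation. A sleigh of mass $m$ and central
moment of inertia $I$ rests on a skate at distance $a$ from its center of
mass. Let $v_\parallel$ and $v_\perp$ be the velocities of the skate along
and across its blade, and $\omega$ the angular velocity. The kinetic energy
is diagonal in $v_\parallel$, $v_\perp$ and
$\psi = \omega + \frac{ma}{I+ma^2}v_\perp$, see~\cite[Sec.~7.1]{Eld16}, so
$\pr$ just sets $v_\perp$ to zero. For a friction coefficient
$\bar\nu(q) > 0$, the time-$T$ map of $Z$ is
\begin{equation*}
  (q,v_\parallel,v_\perp,\psi) \mapsto
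  \bigl(q,v_\parallel,e^{-\rho(q)T}v_\perp,\psi\bigr),
  \qquad \rho(q) = \frac{I+ma^2}{Im}\,\bar\nu(q).
\end{equation*}
Each derivative with respect to $q$ costs at most a factor of order $T$,
which the exponential absorbs. So as $T \to \infty$ this map tends to $\pr$
with all derivatives, uniformly on compact sets. The same will be true in
general.

\section{The general theory}
\label{sec:general}

Fix an integer $r \ge 2$ and assume\footnote{%
  As in~\cite{Eld16}, the data are taken sufficiently smooth, and
  smoothness of $\Ddist_\eps$ is of arbitrary finite order. The admissible
  range of $\eps$ depends on that order.%
} that $\kappa$, $V$ and $\nu$ are $C^{r+2}$. Equip $\T Q$ with any
Riemannian metric, for instance the Sasaki metric, and let $d$ be its
distance.

\begin{definition}[Pseudo solution]
  A $C^1$ curve $\bar x\colon [0,\infty) \to \Ddist$ is a $\delta$-pseudo
  solution of $\XNH$ if
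  $\abs{\dot{\bar x}(t) - \XNH(\bar x(t))} \le \delta$ for all $t \ge 0$.
\end{definition}

\begin{theorem}[Eldering]\label{thm:main}
  Let $Q$, $L$, $F$ and $\Ddist$ be as in Section~\ref{sec:setting}. Fix
  $\bar E > \inf V$ and put $\En = \{E \le \bar E\}$. There are constants
  $\eps_0,c,C > 0$ and maps $s_\eps\colon \Ddist \to \T Q$, jointly $C^r$
  in $(x,\eps) \in \Ddist \times [0,\eps_0]$, with
  $\pr \circ s_\eps = \id$ and $s_0 = \id$, such that the following holds
  for every $0 < \eps \le \eps_0$ and every solution $x_\eps(t)$ of
  $X_\eps$ with initial condition $x_0 \in \En$.
  \begin{enumerate}
  \item The set $\Ddist_\eps = s_\eps(\Ddist)$ is an invariant manifold,
    diffeomorphic to $\Ddist$ and $\mathcal{O}(\eps)$-close to it in the
    $C^1$ norm, and
    \begin{equation}\label{eq:attraction}
      d\bigl(x_\eps(t),\,s_\eps(\pr(x_\eps(t)))\bigr) \le C e^{-ct/\eps}
      \qquad\text{for all } t \ge 0.
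    \end{equation}
  \item There is a $C\eps$-pseudo solution $\bar x_\eps$ of $\XNH$ such
    that
    \begin{equation}\label{eq:shadow}
      d\bigl(x_\eps(t),\bar x_\eps(t)\bigr) \le C\eps
      \qquad\text{for all } t \ge 2\sqrt\eps.
    \end{equation}
    In particular, for each $t_1 > 0$ we have
    $\sup_{t \ge t_1} d(x_\eps(t),\bar x_\eps(t)) \to 0$ as $\eps \to 0$,
    uniformly in $x_0$.
  \end{enumerate}
\end{theorem}

Invariance has the same meaning as in~\cite{Eld16}: the manifold
$\Ddist_\eps$ is invariant after $X_\eps$ has been cut off outside a
neighborhood of $\En$. By~\eqref{eq:Xeps}, solutions that start in $\En$
stay there and never meet the cutoff. In particular, $\Ddist_\eps \cap \En$
is forward invariant under $X_\eps$ itself.

The invariant manifold comes from a lemma about maps. Let
$K \subset B \subset \R^N$ be compact $C^{r+1}$ submanifolds, possibly with
boundary, and let $p\colon B \to K$ be a $C^{r+1}$ retraction, that is,
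$p|_K = \id$. A \emph{section} is a map $s\colon K \to B$ with
$p \circ s = \id$. We measure the offset of a point $z \in B$ from $s(K)$
by
\begin{equation*}
  u_s(z) = \abs{z - s(p(z))},
\end{equation*}
which vanishes exactly on $s(K)$. All maps are regarded as $\R^N$-valued,
$\norm{\,\cdot\,}$ is the $C^{r+1}$ norm, and $C$ denotes constants that
may change from line to line. We use three facts from calculus, see
Appendix~\ref{sec:calculus}.
\begin{itemize}
\item[(a)] $\Lip(w) \le C\norm{w}$.
\item[(b)] $\norm{w \circ g} \le C\norm{w}$, where $C$ depends on $g$ only
  through a bound for $\norm{g}$.
\item[(c)] If $f\colon K \to K$ is the identity near $\partial K$ and
  $\norm{f - \id}$ is small enough, then $f$ is a diffeomorphism and
  $\norm{f^{-1}} \le C$.
\end{itemize}

\begin{lemma}\label{lem:retraction}
  There is a $\delta > 0$, depending only on $B$, $K$, $p$ and $r$, with
  the following property. Let $\Phi\colon B \to B$ be a $C^{r+1}$ map such
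  that $G = p \circ \Phi$ satisfies
  \begin{equation}\label{eq:close}
    \norm{G - p} < \delta, \qquad \norm{\Phi - G} < \delta,
  \end{equation}
  and $G = p$ on $p^{-1}(U)$ for some neighborhood $U$ of $\partial K$ in
  $K$. Then there is a $C^r$ section $s$ with $\Phi(s(K)) = s(K)$ and
  $u_s \circ \Phi \le \frac12 u_s$ on $B$.
\end{lemma}

\begin{proof}
Let $\delta \le 1$, and let $s$ be any $C^{r+1}$ section with
$\norm{s - \id} \le 1$. The constants below do not depend on $s$, $\Phi$ or
$\delta$. The map $f = G \circ s$ is the identity near $\partial K$, and
\begin{equation*}
  f - \id = (G - p) \circ s
\end{equation*}
has norm at most $C\delta$ by~(b). For small $\delta$ we can therefore
use~(c) to define $\hat s = \Phi \circ s \circ f^{-1}$. This is a section,
and its image is $\Phi(s(K))$. Applying~(b) in turn to
\begin{align*}
  \hat s - \id &= (\Phi - G) \circ s \circ f^{-1}, \\
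  w := \Phi - \hat s \circ G &= (\Phi - G) - (\hat s - \id) \circ G,
\end{align*}
we see that both have norm at most $C\delta$. Fix $\delta$ so small that
$\norm{\hat s - \id} \le 1$ and, by~(a), $\Lip(w) \le \frac12$. Since
$w \circ s = \Phi \circ s - \hat s \circ f = 0$, every $z \in B$ satisfies
\begin{equation}\label{eq:key}
  u_{\hat s}(\Phi(z)) = \abs{w(z)} = \abs{w(z) - w(s(p(z)))}
  \le \tfrac12\,u_s(z).
\end{equation}

Now iterate, starting from $s^{(0)} = \id$ and letting $s^{(n+1)}$ be the
section obtained from $s^{(n)}$ in this way. Then $s^{(n)}(K) = \Phi^n(K)$,
and~\eqref{eq:key} gives $u_{s^{(n)}} \le 2^{-n}\diam B$ on $\Phi^n(B)$.
For $m \ge n$ and $x \in K$ the point $s^{(m)}(x)$ lies in $\Phi^n(B)$, so
\begin{equation*}
  \abs{s^{(m)}(x) - s^{(n)}(x)} = u_{s^{(n)}}\bigl(s^{(m)}(x)\bigr)
  \le 2^{-n}\diam B.
\end{equation*}
Thus the sequence converges uniformly to a section $s$. The sequence is
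bounded in $C^{r+1}$, so $s$ is $C^r$ by the Arzel\`a--Ascoli theorem. The
two assertions follow by passing to the limit in
$\Phi(s^{(n)}(K)) = s^{(n+1)}(K)$ and in~\eqref{eq:key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Embed $Q$ in a Euclidean space. This induces an embedding of $\T Q$ that is
linear on each fiber. We may compute with Euclidean norms, since Riemannian
metrics are comparable on compact sets and we shall only measure distances
between points of the same fiber.

\smallskip\noindent\emph{The cutoff.}
Choose $E_1 > E_0 > \max(\bar E,\max V)$ and a smooth function $\chi$ that
equals $1$ on a neighborhood of $(-\infty,\bar E]$ and $0$ on
$[E_0,\infty)$. Since $E_1 > \max V$, it is a regular value of $E$ and of
$E|_\Ddist$. So $B_0 = \{E \le E_1\}$ and $K_0 = B_0 \cap \Ddist$ are
compact manifolds with boundary, and $\pr$ retracts $B_0$ onto $K_0$
because $E \circ \pr \le E$. For $\eps \in \R$ let $\varphi_\eps^\tau$ be
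the flow of
\begin{equation*}
  Y_\eps = Z + \eps\,\chi(E)\,X.
\end{equation*}
As $Y_\eps E \le 0$, both $B_0$ and $\En$ are forward invariant. For
$\eps > 0$ we have $Y_\eps = \eps X_\eps$ near $\En$, and hence
$x_\eps(t) = \varphi_\eps^{t/\eps}(x_0)$. Let
$U_0 = K_0 \cap \{E > E_0\}$, a neighborhood of $\partial K_0$ in $K_0$. On
$\pr^{-1}(U_0)$ we have $E > E_0$ and thus $Y_\eps = Z$. There the flow
preserves each fiber of $\pr$, and it fixes the points of $U_0$.

\smallskip\noindent\emph{The flow is close to the projection.}
We have $\varphi_0^T(q,v) = (q,e^{-TA_q}v)$. For a positive integer $T$,
the operator $e^{-TA} - \pr$ is the $T$-th power of $M = e^{-A} - \pr$. By
compactness of $Q$, the operator norms of the $M_q$ with respect to
$\kappa$ are bounded by some $\lambda \in (0,1)$. In a local orthonormal
frame, the Leibniz rule writes a $j$-th order derivative of this power as a
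sum of $T^j$ products, each with at least $T - j$ undifferentiated factors.
The derivative is therefore $\mathcal{O}(T^j\lambda^{T-j})$, and
\begin{equation}\label{eq:limit}
  \varphi_0^T \to \pr \quad\text{in } C^{r+1}(B_0)
  \quad\text{as } T \to \infty.
\end{equation}

To obtain smoothness in $\eps$ we make it a variable, parametrized by a
circle so as to create no new boundary. Put $B = B_0 \times S^1$,
$K = K_0 \times S^1$, $U = U_0 \times S^1$, $p = \pr \times \id$ and
\begin{equation*}
  \Phi(x,\theta) = \bigl(\varphi^T_{\mu\sin\theta}(x),\theta\bigr).
\end{equation*}
We saw that $G = p \circ \Phi$ equals $p$ on $p^{-1}(U)$. When $\mu = 0$ we
have $G = p$ everywhere, so by~\eqref{eq:limit} we can fix $T$ such
that~\eqref{eq:close} holds. Since flows depend smoothly on parameters,
\eqref{eq:close} still holds for some $\mu \in (0,1]$, which we also fix.
Now Lemma~\ref{lem:retraction} applies and gives a section $s$.

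\smallskip\noindent\emph{The invariant manifold.}
For $0 \le \eps \le \eps_0 := \mu/2$ define $s_\eps\colon K_0 \to B_0$ by
$s(x,\theta) = (s_\eps(x),\theta)$, where $\theta = \arcsin(\eps/\mu)$.
These are sections of $\pr$, jointly $C^r$ in $(x,\eps)$. Writing
$S_\eps = s_\eps(K_0)$ and $u_\eps(x) = \abs{x - s_\eps(\pr(x))}$, we have
\begin{equation}\label{eq:halving}
  \varphi_\eps^T(S_\eps) = S_\eps, \qquad
  u_\eps \circ \varphi_\eps^T \le \tfrac12\,u_\eps \quad\text{on } B_0.
\end{equation}
In particular, $u_\eps$ vanishes at every fixed point of $\varphi_\eps^T$.
Hence $s_0 = \id$, and $s_\eps = \id$ on $U_0$, so that we can extend
$s_\eps$ by the identity to all of $\Ddist$. The graph $\Ddist_\eps$ is
diffeomorphic to $\Ddist$ via $\pr$, and $s_\eps - s_0$ is
$\mathcal{O}(\eps)$ in $C^1$ because $r \ge 2$.

Since $B_0$ is forward invariant, \eqref{eq:halving} implies
\begin{equation}\label{eq:decay}
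  u_\eps(\varphi_\eps^\tau(x)) \le 2^{-\lfloor \tau/T \rfloor}\diam B_0
  \qquad\text{for } x \in B_0,\ \tau \ge 0.
\end{equation}
Taking $\tau = t/\eps$ gives~\eqref{eq:attraction} with $c = (\log 2)/T$.
The same bound gives invariance. Indeed, let $x \in S_\eps$ and
$\tau \in \R$. For every $n$ we can write $x = \varphi_\eps^{nT}(x_n)$ with
$x_n \in S_\eps$, so
$\varphi_\eps^\tau(x) = \varphi_\eps^{\tau+nT}(x_n)$. Letting
$n \to \infty$ in~\eqref{eq:decay} shows that this point lies in $S_\eps$.
The remainder $\Ddist \setminus K_0$ of $\Ddist_\eps$ consists of
equilibria of $Y_\eps$. This proves the first part.

\smallskip\noindent\emph{The pseudo solutions.}
Let $y(t) = \pr(x_\eps(t))$, a curve in $\Ddist \cap \En$. By~\eqref{eq:W}
we have $\dot y - \XNH(y) = W(x_\eps) - W(y)$. Using that $W$ is Lipschitz
on $B_0$, and then~\eqref{eq:attraction} and
$\abs{s_\eps(y) - y} \le C\eps$, we find
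\begin{equation}\label{eq:defect}
  \abs{\dot y - \XNH(y)} \le C\abs{x_\eps - y}, \qquad
  \abs{x_\eps - y} \le C\bigl(e^{-ct/\eps} + \eps\bigr).
\end{equation}
For $t \ge b := \sqrt\eps$ both quantities are $\mathcal{O}(\eps)$, since
$e^{-c/\sqrt\eps} = \mathcal{O}(\eps)$. It remains to replace the initial
piece of $y$. We do so by flowing back from later points of $y$, setting
\begin{equation*}
  \bar x_\eps(t) = \Psi^{t-\sigma(t)}\bigl(y(\sigma(t))\bigr), \qquad
  \sigma(t) = \begin{cases}
    b + t^2/(4b), & 0 \le t \le 2b, \\
    t,            & t \ge 2b.
  \end{cases}
\end{equation*}
The function $\sigma$ is $C^1$, with $\sigma \ge b$,
$0 \le \dot\sigma \le 1$ and $\abs{t - \sigma} \le b \le 1$. For $t \ge 2b$
we have $\bar x_\eps = y$, which gives~\eqref{eq:shadow}. Because $\XNH$ is
invariant under its own flow, the chain rule yields
\begin{equation*}
  \dot{\bar x}_\eps - \XNH(\bar x_\eps)
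  = \dot\sigma\;\T\Psi^{t-\sigma}
    \bigl[\dot y(\sigma) - \XNH(y(\sigma))\bigr].
\end{equation*}
The bracket is $\mathcal{O}(\eps)$ since $\sigma \ge b$, and the maps
$\T\Psi^{\tau}$ with $\abs{\tau} \le 1$ are uniformly bounded over the
compact set $\Ddist \cap \En$. So $\bar x_\eps$ is a $C\eps$-pseudo
solution on all of $[0,\infty)$. None of the constants depends on $x_0$,
and the second part is proved.
\end{proof}

\section{Beyond the limit}
\label{sec:beyond}

We close with three consequences, which recover the remarks that accompany
the theorem in~\cite{Eld16}.

\subsection{The reduced dynamics}

By~\eqref{eq:W}, the projection $\pr$ carries the motion on
$\Ddist_\eps \cap \En$ to that of the vector field
$\tilde X_\eps = W \circ s_\eps$ on $\Ddist$. This field is $C^r$ in
$(x,\eps)$, and $\tilde X_0 = \XNH$ for every choice of cutoff. Thus
$s_\eps$ and $\tilde X_\eps$ have Taylor expansions in $\eps$, as required
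by the approximation scheme of~\cite[Sec.~7]{Eld16}.

\subsection{Dependence on the cutoff}

By~\eqref{eq:decay} and invariance, $S_\eps$ consists of exactly those
points whose backward $Y_\eps$-orbit stays in $B_0$. So $\Ddist_\eps$ is
determined by the cutoff, and does not depend on $r$, $T$ or $\mu$.

Let $\Ddist_\eps'$ be the manifold obtained from another cutoff. Both
manifolds are $\mathcal{O}(\eps)$-close to $\Ddist$, on which $Z$ vanishes.
Hence $u_\eps \le C\eps$ and $\abs{X_\eps} \le C$ on
$\Ddist_\eps' \cap \En$. If a point $x$ of this set has distance at least
$\ell$ from $\partial\En$, its backward $X_\eps$-orbit therefore stays in
this set for a time at least $\ell/C$. Applying~\eqref{eq:halving} along
that orbit gives $u_\eps(x) \le C\eps\,e^{-c'\ell/\eps}$ for some $c' > 0$.
That is, the effect of the cutoff is of order $\eps$ and decays
exponentially away from $\partial\En$.

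\subsection{Bounded time intervals}

By~\eqref{eq:defect}, the integral of $\abs{\dot y - \XNH(y)}$ over $[0,t]$
is at most $C\eps(1+t)$. Gronwall's inequality then gives
\begin{equation*}
  \abs[\big]{x_\eps(t) - \Psi^t(\pr(x_0))}
  \le C\bigl(e^{-ct/\eps} + \eps\,e^{Ct}\bigr).
\end{equation*}
On compact subintervals of $(0,\infty)$ the motion thus converges to a true
nonholonomic solution, as in~\cite{Bre81,Kar81}.

\appendix

\section{Three facts from calculus}
\label{sec:calculus}

For completeness we verify the statements (a)--(c) of
Section~\ref{sec:general}. On each of $B$ and $K$ we fix a finite atlas of
coordinate balls and half-balls, each relatively compact in a larger chart.
The norm $\norm{w}$ is the supremum of all partial derivatives of $w$ of
order at most $r+1$ in these charts. The charts are bi-Lipschitz for the
Euclidean distance, and locally they are restrictions of $C^{r+1}$ maps on
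$\R^N$.

(a) Two points closer than a Lebesgue number of the atlas lie in a common
chart, where the mean value inequality applies. For all other pairs use
$\abs{w(z) - w(z')} \le 2\sup\abs{w}$.

(b) By the chain rule, each partial derivative of $w \circ g$ is a linear
combination of partial derivatives of $w$. The coefficients are polynomials
in the derivatives of the coordinate expression of $g$, and these are
bounded in terms of $\norm{g}$.

(c) By~(a) we may assume that $\Lip(f - \id) \le \frac12$, so that
$\abs{f(x) - f(x')} \ge \frac12\abs{x - x'}$. Then $f$ is injective and
$(\D f)^{-1}$ has norm at most $2$. Being injective and the identity near
$\partial K$, the map $f$ sends interior points to interior points, and it
is a local diffeomorphism everywhere. By compactness it maps each of the
finitely many components of $K$ onto a component, and by injectivity it
permutes them. So $f$ is a diffeomorphism. Repeated differentiation of
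$\D(f^{-1}) = (\D f)^{-1} \circ f^{-1}$ bounds $\norm{f^{-1}}$.

\end{document}
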